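# Sequential estimation-adjusted urn models with vanishing allocation proportions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central limit theorem of Zhang, Hu and Cheung for the sequential estimation-adjusted urn assumes that every treatment has a positive limiting proportion. We study the urn without this assumption. If the target proportions vanish to order $2p$ in a nondegenerate way, the corresponding treatments are sampled on the scale $n^{1/(p+1)}$, and the limit is the unique self-similar solution of a degenerate stochastic system. This yields a limit theorem for the whole urn, with Gaussian and non-Gaussian regimes. For analytic designs with one vanishing proportion, we obtain a necessary and sufficient condition for the functional central limit theorem, with no nondegeneracy assumption. With two vanishing proportions, we exhibit a linear design for which no normalization gives a nondegenerate limit. The responses need only finite variances, and the urn need not be balanced.

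## 1. Introduction

### 1.1. Brief history

Generalized Pólya urns are a standard device for response-adaptive randomization. Their limit theory was developed by Athreya and Karlin [1], Janson [9] and Bai and Hu [2], among others. Zhang, Hu and Cheung [19] introduced the sequential estimation-adjusted urn (SEU), whose addition rule depends on running estimates of the treatment parameters. Their main result, Theorem 3.3 of [19], is the asymptotic normality of the urn composition and of the allocation. It assumes a balanced generating matrix, moments of order $r>2$, a spectral condition $\lambda<1/2$, and positivity of all the limiting proportions $v_k$.

The first three assumptions have since been relaxed in general urn and stochastic approximation frameworks. See Zhang [16, 17] for unbalanced urns and the full spectral range, and Laruelle and Pagès [11] for the inclusion of the estimators in the state vector. Applied to an SEU, these linearization methods need every estimator to rest on a sample of order $n$.

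Vanishing proportions have been studied in other settings. May and Flournoy [12] and Zhang [18] consider reducible urns, without the feedback from estimation that is studied here. Yagouti, Degenne and Kaufmann [15] treat sparse targets for a different class of designs, by adding forced exploration. We know of no distributional limit theorem for an SEU with some $v_k=0$.

Our limit is a time-changed Brownian system, as are the limits for sequential experiments found by Kuang and Wager [10] and Fan and Glynn [4]. Han [6] uses Hörmander's condition and the support theorem to prove uniqueness of an invariant law arising in Thompson sampling. Lemma 5.6 below uses the same two tools.

### 1.2. Objectives and organization of the paper

A rarely sampled treatment is poorly estimated, and its estimation error is what adds further balls of its type. The sample size and the error therefore determine each other, and the urn cannot be linearized in these coordinates. The contributions of this paper are:

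(a) the growth rate and limit law for the treatments with $v_k=0$ (Theorem 3.1);

(b) an extension of Theorem 3.3 of [19] that allows any number of such treatments (Theorem 3.2);

(c) an exact criterion for a Gaussian functional limit when there is one such treatment (Theorem 3.3); and

(d) a counterexample to the existence of a limit theorem with no hypothesis at all in place of $v_k>0$ (Theorem 3.4).

Section 2 describes the model and Section 3 states the results. Section 4 contains examples and conclusions. The proofs are in Section 5.

## 2. Sequential estimation-adjusted urn model

### 2.1. The SEU process

Vectors are rows, $\mathbf 1=(1,\dots,1)$ and $|Y|=Y\mathbf 1'$. There are $K$ treatments. The response vectors $\xi_1,\xi_2,\dots$ are i.i.d., with independent coordinates and mean $\Theta=(\theta_1,\dots,\theta_K)$. The initial composition $Y_0$ is nonrandom and strictly positive.

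Let $\mathcal F_n$ be the history up to stage $n$. The indicator vector $X_n$ of the $n$th draw has conditional mean $\pi_{n-1}=Y_{n-1}/|Y_{n-1}|$, and $\xi_n$ is independent of $(\mathcal F_{n-1},X_n)$. The process evolves by
$$
Y_n=Y_{n-1}+X_nD_n,\qquad D_n=D(\widehat\Theta_{n-1},\xi_n),\qquad N_n=\sum_{m\le n}X_m,
$$
$$
\hat\theta_{n,k}=\frac{1+\sum_{m\le n}X_{m,k}\xi_{m,k}}{1+N_{n,k}},
$$
where the matrix $D(\cdot,\cdot)$ has nonnegative entries. Put $H(\theta)=\mathsf E D(\theta,\xi_1)$ and $H=H(\Theta)$.

### 2.2. Targets with zero coordinates

The rule $D=\mathbf 1'\rho(\theta)$ targets the probability vector $\rho(\Theta)$. Suppose that $\rho_k(\Theta)=0$ and that $\rho_k$ vanishes like the $2p$th power of the error in $\theta_k$. This error is of order $N_{n,k}^{-1/2}$, which suggests the balance $N_{n,k}\approx nN_{n,k}^{-p}$, that is, $N_{n,k}\approx n^{1/(p+1)}$. On this scale the estimation error is the leading term of the drift, so one expects a random limit.

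## 3. Asymptotic properties

**Assumption 3.1.** The matrix $H$ has $1$ as an algebraically simple eigenvalue, with a strictly positive right eigenvector $u'$.

Let $v\ge0$ be the left eigenvector, normalized so that $v\mathbf 1'=vu'=1$. Let $\lambda<1$ be the largest real part of the other eigenvalues. The matrix $\overline H=H-\mathbf 1'v$ has these other eigenvalues together with $0$. Put
$$
T=\{k:v_k=0\},\qquad R=\{k:v_k>0\},\qquad d=\#T,\qquad A=H_{TT}.
$$
Since $vH=v$, we have $H_{RT}=0$. Hence the spectral radius $a$ of $A$ satisfies $a\le\lambda$.

**Assumption 3.2.** The variances $\sigma_k^2=\operatorname{Var}\xi_{1,k}$ are finite, and positive for $k\in T$. Further:

1. $\mathsf E\|D(\Theta,\xi_1)\|^2<\infty$ and $\sup_n\mathsf E[\|D_n\|^2|\mathcal F_{n-1}]<\infty$ a.s.
2. $\mathsf E[\|D_n-D(\Theta,\xi_n)\|^2|\mathcal F_{n-1}]\to0$ a.s. on $\{\widehat\Theta_n\to\Theta\}$.
3. $\mathsf E D_{jk}(\theta,\xi_1)^2\le CH_{jk}(\theta)$ for all $j$, all $k\in T$ and all $\theta$ near $\Theta$.

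Condition 3 holds whenever $D$ is bounded. For $T=\emptyset$, Assumptions 3.1 and 3.2 follow from those of Theorem 3.3 of [19].

Let $v(\theta)$ be the normalized Perron left eigenvector of $H(\theta)$, which is the target of the design. We regard $\mathbb R^T$ as a coordinate subspace of $\mathbb R^K$.

**Assumption 3.3.** The set $T$ is nonempty. For some integer $p\ge1$, the function $H(\cdot)$ is $C^{2p}$ in a neighborhood of $\Theta$, and for every $k\in T$,
$$
v_k(\Theta+x)=O(\|x\|^{2p})\quad(x\to0 \text{ in }\mathbb R^T),\qquad \frac{\partial^{2p}v_k}{\partial\theta_k^{2p}}(\Theta)\ne0 .
$$

For $p=1$ the first relation is automatic, because $v_k(\cdot)\ge0$. Define
$$
f(e)=v\,(H(\Theta+e)-H)\quad(e\in\mathbb R^K),\qquad g(x)=f(x)_T\ge0\quad(x\in\mathbb R^T).
$$
Let $\gamma(\theta)$ be the Perron root of $H(\theta)$. At $\theta=\Theta+x$, the eigenvector equation reads $v_T(\gamma I-H_{TT})=v_RH_{RT}$, and its right side is $(1+o(1))g(x)$ coordinatewise. Hence there is a vector $G\ge0$ of homogeneous polynomials of degree $2p$ such that
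$$
g(x)=G(x)+o(\|x\|^{2p}),\qquad v_T(\Theta+x)=G(x)(I-A)^{-1}+o(\|x\|^{2p}).\tag{3.1}
$$
Let $\Phi$ be the first nonzero homogeneous Taylor term of $f$ restricted to $\mathbb R^T$, and let $q\le2p$ be its degree. Put
$$
\beta=\frac1{p+1},\qquad \kappa=\max\Big\{\frac12,\ 1-\frac{q\beta}2\Big\}.
$$

For a standard Brownian motion $B$ in $\mathbb R^T$, consider on $t>0$ the system
$$
dy=\Big(\frac{yA}{t}+G(x)\Big)dt,\qquad dz=\frac yt\,dt,\qquad d(z_kx_k)=\sigma_k\sqrt{y_k/t}\;dB_k .\tag{3.2}
$$
Call a continuous weak solution with $y,z>0$ *admissible* if the laws of $(t^{\beta/2}x(t),t^{-\beta}y(t),t^{-\beta}z(t))$, $t>0$, are tight in $\mathbb R^d\times(0,\infty)^{2d}$.

**Theorem 3.1.** *Suppose that Assumptions 3.1–3.3 hold and $a<\beta$. Then (3.2) has an admissible solution, which is unique in law and self-similar. As processes on $(0,\infty)$,*
$$
\big(n^{\beta/2}(\widehat\Theta_{[nt]}-\Theta)_T,\ n^{-\beta}Y_{[nt],T},\ n^{-\beta}N_{[nt],T}\big)\Rightarrow(x(t),y(t),z(t)).
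$$
*The law of $x(1)$ has support $\mathbb R^T$. The law of each $z_k(1)$ has support $[0,\infty)$.*

To describe the whole urn, let $X$ be an indicator vector with mean $v$, independent of $\xi_1$. Let $W=(W_1,W_2,W_3)$ be a Brownian motion, independent of $(x,y,z)$, whose covariance is that of
$$
\big(X-v,\ XD(\Theta,\xi_1)-v,\ X\operatorname{diag}(\xi_1-\Theta)\big).
$$
Let $F$ have $k$th row $\partial_kf(0)/v_k$ for $k\in R$, and $0$ for $k\in T$. Put
$$
J^0(t)=W_2(t)+\int_0^tW_3(s)F\,\frac{ds}s,\qquad J^1(t)=\int_0^t\Phi(x(s))\,ds .
$$
For a path $J$, define
$$
U[J](t)=J(t)+\int_0^tJ(s)\overline H(t/s)^{\overline H}\frac{ds}s,\qquad V[J](t)=\int_0^tU[J](s)(I-\mathbf 1'v)\frac{ds}s .
$$
Finally, put
$$
\mathcal G=(U[J^0],\,W_1+V[J^0]),\qquad \mathcal N=(U[J^1],\,V[J^1]),
$$
$$
\Delta_n(t)=(Y_{[nt]}-[nt]v,\ N_{[nt]}-[nt]v).
$$
The process $\mathcal G$ is Gaussian. For $T=\emptyset$ it is the limit found in [19].

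**Theorem 3.2.** *Suppose that Assumptions 3.1–3.3 hold, $a<\beta$ and $\lambda<\kappa$. Then the following hold for the processes on $[0,\infty)$.*

*(i) If $q>p+1$, then $n^{-1/2}\Delta_n\Rightarrow\mathcal G$.*

*(ii) If $q=p+1$, then $n^{-1/2}\Delta_n\Rightarrow\mathcal G+\mathcal N$, and this process is not Gaussian.*

*(iii) If $q<p+1$, then $\kappa>1/2$ and $n^{-\kappa}\Delta_n\Rightarrow\mathcal N$. Here $U[J^1](1)$ is not a.s. zero. Neither is $V[J^1](1)$, unless every value of $\Phi$ is a multiple of $v$.*

*The conclusion of (i) also holds under Assumptions 3.1, 3.2 and $\lambda<1/2$ in two further cases: if $T=\emptyset$ and $H(\cdot)$ is differentiable at $\Theta$; or if $H(\cdot)$ is $C^1$ near $\Theta$ and $f$ vanishes near $0$ in $\mathbb R^T$.*

The case $T=\emptyset$ contains Theorem 3.3 of [19]. That case is essentially known [17] and is included for completeness. For $p=1$, the condition $a<\beta$ follows from $\lambda<1/2$, and we obtain the following result.

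**Corollary 3.1.** *Suppose that Assumptions 3.1 and 3.2 hold, $\lambda<1/2$, and $H(\cdot)$ is $C^2$ near $\Theta$. Suppose that for each $k$, either $v_k>0$ or $\partial^2v_k(\Theta)/\partial\theta_k^2\neq0$. Then $\sqrt n(N_n/n-v)$ is asymptotically normal if and only if $T=\emptyset$.*

*For $k\in T$, both $N_{n,k}/\sqrt n$ and $n^{1/4}(\hat\theta_{n,k}-\theta_k)$ have nondegenerate limit laws. If $\partial v(\Theta)/\partial\theta_k\ne0$ for some $k\in T$, then $n^{-3/4}(N_n-nv)$ has a nonzero limit in distribution.*

When only one proportion vanishes, as in any two-treatment trial with $T\neq\emptyset$, neither nondegeneracy nor $a<\beta$ is needed.

**Theorem 3.3.** *Suppose that Assumptions 3.1 and 3.2 hold, $\lambda<1/2$, $T=\{k\}$, and $H(\cdot)$ is real analytic near $\Theta$. Let $2p$ and $q$, possibly infinite, be the orders of vanishing at $0$ of $g$ and of $f|_{\mathbb R^T}$. Put $\beta=1/(p+1)$. Then $n^{-1/2}\Delta_n$ converges weakly to a continuous Gaussian process if and only if*
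$$
q=\infty,\qquad\text{or}\qquad q\max(a,\beta)>1,\qquad\text{or}\qquad qa=q\beta=1 .
$$
*In these cases the limit is $\mathcal G$.*

*Moreover, if $a>\beta$, then $N_{n,k}/n^a$ has a positive finite a.s. limit. If $a=\beta>0$ and $g(x)\sim c_gx^{2p}$, then, with $\mu=(2p-1)!!\,\sigma_k^{2p}$,*
$$
N_{n,k}\sim(c_g\,\mu\,a^{-2}\,n\log n)^a\quad\text{a.s.}
$$

The last theorem shows that positivity cannot simply be deleted. Its design satisfies every other hypothesis of Theorem 3.3 of [19].

**Theorem 3.4.** *Let $K=4$ and $Y_0=\mathbf 1$. Let the responses be Bernoulli, with means in $(0,1)$ and $\theta_4<1/2$. Let $D(\theta)$ have third row $(0,1-\theta_4,\theta_4,0)$, and all other rows $(\theta_3,1-\theta_3,0,0)$. Then $v=(\theta_3,1-\theta_3,0,0)$, $\lambda=\theta_4$, and*
$$
\frac{\log|N_{n,1}-nv_1|-(1-\theta_4/2)\log n}{\sqrt{\log n}}\Rightarrow N(0,\sigma_4^2/2).
$$
*There are no constants $c_n>0$ and $d_n$ for which $(N_{n,1}-d_n)/c_n$ has a nondegenerate limit law.*

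## 4. Applications and conclusions

In both examples the responses are Bernoulli with means in $(0,1)$, and $D=\mathbf 1'\rho(\theta)$ for a probability vector $\rho$. Thus $a=\lambda=0$.

**Example 1.** Let treatment 1 be a control, let $\bar\theta$ be the average of the $\theta_k$, and take
$$
\rho\propto\big(1,(\theta_2-\bar\theta)^2,\dots,(\theta_K-\bar\theta)^2\big).
$$
Under the null hypothesis $\theta_1=\dots=\theta_K$, Corollary 3.1 applies with $T=\{2,\dots,K\}$. Each experimental treatment receives about $z_k(1)\sqrt n$ patients, and its mean is estimated at rate $n^{-1/4}$.

**Example 2.** Let $K=3$ and $r=\theta_3-\theta_1$. For $1\le q\le2p$, take $\rho\propto(\theta_1e^{r^q},\theta_2,r^{2p})$, and suppose that $r=0$. For $(p,q)=(2,4)$, the Gaussian limit holds although $v_3=0$. For $(p,q)=(2,3)$, the scale is still $\sqrt n$, but the limit process is not Gaussian. For $(p,q)=(1,1)$, the allocation to the two main treatments fluctuates on the scale $n^{3/4}$. In particular, the rate in Theorem 3.2 of [19] also fails without positivity.

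Some questions remain open. For $d\ge2$, we do not classify the designs that violate Assumption 3.3, or those with $p\ge2$ and $a\ge\beta$. Theorem 3.2 does not cover $\lambda\ge\kappa$. The criterion in Theorem 3.3 concerns the process, and we do not decide normality at a single time in its borderline cases.

## 5. Proofs

Write $e_n=\widehat\Theta_n-\Theta$, $x_n=e_{n,T}$, $H_{n+1}=H(\widehat\Theta_n)$ and $Z_n=Y_n-nv$. Define the martingales
$$
M_n^\circ=\sum_{m\le n}(X_m-\pi_{m-1}),\qquad M_n=\sum_{m\le n}(X_mD_m-\pi_{m-1}H_m),
$$
$$
Q_n=\sum_{m\le n}X_m\operatorname{diag}(\xi_m-\Theta).
$$
Put $\widetilde Y_n=Y_n-M_n$ and $\widetilde N_n=\sum_{m=1}^nY_m/m$. The letters $c,C$ denote positive constants, which may be random in almost sure statements. We set $g=0$ outside a small neighborhood of the origin.

We use three standard facts [5, 13].

- A locally square integrable martingale $M$ is a.s. $O(1+\langle M\rangle^{2/3})$.
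- (Lévy's lemma.) A sum of bounded nonnegative adapted terms and its compensator diverge together, and are then asymptotically equivalent.
- (Optional skipping.) Given $\mathcal F_m$, the responses later observed on the $K$ treatments form independent i.i.d. sequences.

By the last fact, there are independent centered random walks $S_k$ with $Q_{n,k}=S_k(N_{n,k})$ and
$$
e_{n,k}=\frac{S_k(N_{n,k})+1-\theta_k}{1+N_{n,k}} .
$$
Kolmogorov's inequality on dyadic ranges then gives
$$
\sup_m\frac{\sqrt{1+N_{m,k}}\,|e_{m,k}|}{1+|\log((1+N_{m,k})/b)|}=O_P(1)\quad\text{uniformly in }b\ge1.\tag{5.1}
$$

Call a random sequence $\zeta_m$ *tame* if $\max_{1\le m\le n}(m/n)^\epsilon\|\zeta_m\|=O_P(1)$ for every $\epsilon>0$. Products and positive powers of tame sequences are tame. If $\zeta_m$ is tame and $\gamma>0$, then $n^{-\gamma}\sum_{m\le n}m^{\gamma-1}\|\zeta_m\|$ is tame, and the terms with $m\le\delta n$ contribute $\delta^{\gamma/2}O_P(1)$.

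**Lemma 5.1.** *Under Assumptions 3.1 and 3.2, almost surely $e_n\to0$, $Y_n/n\to v$, $N_n/n\to v$, and $N_{n,k}\sim\widetilde N_{n,k}\to\infty$ for every $k$.*

*Proof.* We have $M_n=o(n)$ and $|Y_n|=O(n)$. Since $Y_n\ge Y_0$, Lévy's lemma gives $N_{n,k}\sim\sum_{m<n}\pi_{m,k}\to\infty$. Hence $e_n\to0$ and $H_n\to H$.

The increments of $\widetilde Y_nu'$ are $\pi_nu'+o(1)$, so $|Y_n|\asymp n$. Also $\widetilde Y_{n+1}=\widetilde Y_n+(\widetilde Y_nH+o(n))/|Y_n|$. Therefore $r_n=\widetilde Y_n/(\widetilde Y_nu')-v$ satisfies
$$
r_{n+1}=r_n+\frac{r_n(H-I)+o(1)}{|Y_n|},\qquad r_nu'=0 .
$$
On the subspace $\{r:ru'=0\}$, all eigenvalues of $H-I$ have negative real part. Since $\sum1/|Y_n|=\infty$, it follows that $r_n\to0$. Thus $\pi_n\to v$, and the assertions follow. □

In particular, $\|e_{n,R}\|^2=O(n^{-1}\log n)$ a.s. For every $k$ and all large $n$,
$$
cY_{n,k}\le N_{2n,k},\qquad N_{n,k}\le CY_{n,k}\log n .\tag{5.2}
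$$

Next, $\pi_n-v=Z_n(I-\mathbf 1'v)/|Y_n|$. Put
$$
J_n=Z_1+M_n-M_1+\sum_{m=1}^{n-1}f(e_m),\qquad \overline H_m=\frac m{|Y_m|}(I-\mathbf 1'v)H_{m+1}.
$$
Then $\overline H_m\to\overline H$ a.s., and
$$
Z_n=J_n+\sum_{m=1}^{n-1}\frac{Z_m\overline H_m}m,\qquad N_n-nv=M_n^\circ+\sum_{m=0}^{n-1}\frac{Z_m(I-\mathbf 1'v)}{|Y_m|}.\tag{5.3}
$$
For $\lambda'>\max(\lambda,0)$, the products $\prod_{m<l<n}(I+\overline H_l/l)$ are $O((n/m)^{\lambda'})$. Hence
$$
\|Z_n\|\le\|J_n\|+C\sum_{m=1}^{n-1}(n/m)^{\lambda'}\frac{\|J_m\|}m\quad\text{a.s.}\tag{5.4}
$$

Under Assumption 3.3, (3.1) shows that for each $k\in T$ there is an $i\in T$ with $\partial_k^{2p}G_i>0$ and $(A^j)_{ik}>0$ for some $0\le j<d$. Fix such an $i$ and put $\phi_k=g_i$. Then $\partial_k^{2p}\phi_k\ge c$ near $0$.

**Lemma 5.2.** *Suppose that Assumptions 3.1 and 3.2 hold and $H(\cdot)$ is $C^2$ near $\Theta$. Almost surely, for $k\in T$, we have $Y_{n,k}\asymp\widetilde Y_{n,k}$, $Y_{n,k}-\widetilde Y_{n,k}=O(\widetilde Y_{n,k}^{2/3})$, and*
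$$
\widetilde Y_{n+1,k}-\widetilde Y_{n,k}=\frac{(Y_{n,T}(A+o(1)))_k}{n}+(1+o(1))f_k(e_n),\tag{5.5}
$$
$$
\big|\sqrt{f_k(e_n)}-\sqrt{g_k(x_n)}\big|\le C\sqrt{n^{-1}\log n}.\tag{5.6}
$$
*Under Assumption 3.3, also*
$$
\sum_{m<n}\phi_k(x_m)\le C(N_{2^dn,k}+\log^2n).\tag{5.7}
$$

*Proof.* Condition 3 of Assumption 3.2 bounds the bracket of $M_{n,k}$ by $C\widetilde Y_{n,k}$. This gives the first two assertions. Relation (5.5) follows by splitting $(\pi_nH_{n+1})_k$ over $T$ and $R$.

The function $f_k$ is nonnegative and $C^2$, and $f_k(0)=0$. Hence $\|\nabla f_k\|^2\le Cf_k$ near $0$, so $\sqrt{f_k}$ is Lipschitz there. This proves (5.6).

It follows that $\sum_{m<n}g_i(x_m)\le C(Y_{n,i}+\log^2n)$. If $A_{jl}>0$, then $Y_{2n,l}\ge c\widetilde Y_{2n,l}\ge cY_{n,j}$. Following a path from $i$ to $k$ and using (5.2) gives (5.7). □

The next three lemmas establish the scale $n^\beta$. Assumptions 3.1–3.3 are in force in all three.

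**Lemma 5.3.** *There is a nonrandom $c_1>0$ such that, almost surely, $Y_{n,k}\ge n^{c_1}$ for all $k\in T$ and all large $n$.*

*Proof.* For nonempty $S\subset T$, let $x^S$ be $x$ with the coordinates outside $S$ set to zero. Fix a small $\delta>0$. For the block $[m,2m]$ with $m=2^i$, let $E_{i,S}$ be the event that at least one of the following occurs:

(a) $|Y_l|\notin[l/2,2l]$ for some $l$ in the block, or $\|x_m\|>\delta$, or $\min_jN_{m,j}<1/\delta$;

(b) $Y_{2m,j}>\min(2Y_{m,j},\sqrt m)$ for some $j\in S$;

(c) for some $k\in S$, at least $c_0m/Y_{m,k}$ times $l\in[m,2m)$ satisfy $\phi_k(x_l^S)\ge c_0N_{m,k}^{-2p}$.

We first show that, for a small constant $c_0$ and all large $i$,
$$
\mathsf P(E_{i,S}\mid\mathcal F_m)\ge c_0.\tag{5.8}
$$
Let $k$ maximize $Y_{m,j}$ over $S$, and put $y=Y_{m,k}$. We may assume that $y\le\sqrt m$ and that (a) is not already satisfied at time $m$. Put $y_0=\min(1,\min_jY_{0,j})$ and $h=[y_0m/(2y)]$.

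Unless (a) or (b) occurs, throughout the block $\pi_{l,k}\ge y/(4m)$ and $\sum_{j\in S}\pi_{l,j}\le4dy/m$. Generate the draws from independent uniform variables, placing $k$ first and the rest of $S$ next. With probability at least $c$, exactly $2p$ of the first $h$ uniforms are below $y/(4m)$, and all the others among the first $2h$ exceed $4dy/m$.

On this event, unless (a) or (b) occurs, $x_l^S$ is constant for $m+h\le l<m+2h$. It equals $x_m^S$ with the $k$th coordinate replaced by
$$
\frac{(1+N_{m,k})x_{m,k}+\zeta}{N_{m,k}+2p+1}.
$$
Here $\zeta$ is a sum of $2p$ centered responses, independent of the uniforms. Since $\sigma_k>0$, there are $2p+1$ fixed disjoint compact intervals, each of which contains $\zeta$ with positive probability.

On at least one of these intervals, the resulting value of $\phi_k$ is everywhere at least $c_0N_{m,k}^{-2p}$. Otherwise, choosing one point from each would give a divided difference of order $2p$ of size at most $Cc_0$. This contradicts $\partial_k^{2p}\phi_k\ge c$ when $c_0$ is small. So (5.8) holds.

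By (5.8) and the martingale strong law, the following holds a.s. for all large $I$ and every $S$. Any run of at least $I/(d+1)^2$ consecutive indices in $[I,2I)$ contains at least $c_0I/(2(d+1)^2)$ indices $i$ for which $E_{i,S}$ occurs.

Let $\epsilon>0$ be small, and put $b_r=2^{\epsilon(10p)^rI}$ for $0\le r\le d$. Suppose that $N_{4^I,k_0}\le b_0$ for some $k_0\in T$ and some large $I$. Each count crosses each threshold $b_r$ at most once. So there is a run of at least $I/(d+1)^2+d+1$ blocks in $[2^I,4^I]$ during which no crossing occurs.

During this run, one of the $d$ intervals $(b_r,b_{r+1}]$ contains none of the counts. Put $b=b_r$, and let $S\ni k_0$ be the set of treatments whose counts are at most $b$. The other counts exceed $b^{10p}$, so $\|x_l-x_l^S\|\le Cb^{-4p}$ by the law of the iterated logarithm.

Discard the last $d+1$ blocks of the run. In the remaining blocks, (a) does not occur, and (5.2) gives $Y_{2m,j}\le Cb$ for $j\in S$. Thus (b) occurs at most $d\log_2(Cb)$ times. If $\epsilon$ is small enough, (c) must therefore occur in some block. Then (5.7) gives
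$$
c\,2^Ib^{-2p-1}\le C(b+I^2),
$$
which is false for small $\epsilon$ and large $I$. Hence $N_{4^I,k}>2^{\epsilon I}$ eventually, for all $k\in T$. Monotonicity and (5.2) finish the proof. □

For $m,h\ge1$ and $j\in T$, put $L_j=hY_{m,j}/m$ and $s_j=\sqrt{L_j}/N_{m,j}$. Let $k=k(m)$ be the first index maximizing $s_j$; it does not depend on $h$. Given $\eta>0$, call $(m,h)$ *regular* if, for all $j\in T$,
$$
\frac1\eta\le L_j\le\eta N_{m,j},\qquad L_jx_{m,j}^2\le\eta,\qquad \max_{m\le l<m+h}\Big|\frac{m\pi_{l,j}}{Y_{m,j}}-1\Big|\le\eta .
$$
Call $(m,h)$ *bad* if it is regular and $\phi_k(x_{m+h})<\eta s_k^{2p}$.

**Lemma 5.4.** *There is an $\eta\in(0,1)$ such that $\mathsf P((m,h)\text{ is bad}\mid\mathcal F_m)\le1/8$ for all $m$ and $h$.*

*Proof.* The conditional probability is a function of $h$ and of the state $(m,Y_m,N_m,\widehat\Theta_m)$. If the lemma fails, there is a sequence of states and values of $h$, with $\eta\to0$, along which this probability exceeds $1/8$. We may take $k$ fixed. The first two regularity conditions imply $L_j\to\infty$, $x_m\to0$ and $s_j\to0$.

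Write $\Delta$ for increments from $m$ to $m+h$. Stop the draws when the third condition first fails, and apply Chebyshev's inequality. This gives $\Delta N_j=L_j(1+o_P(1))$ on the regular event.

By Kolmogorov's inequality, $\Delta Q_j/\sqrt{L_j}=\zeta_j+o_P(1)$ on that event. Here $\zeta_j\sqrt{L_j}$ is the sum of the next $[L_j]$ centered responses on treatment $j$. The $\zeta_j$ are independent and converge in law to $N(0,\sigma_j^2)$. Consequently,
$$
x_{m+h,j}-x_{m,j}=\frac{\Delta Q_j-x_{m,j}\Delta N_j}{1+N_{m+h,j}}=s_j(\zeta_j+o_P(1)).
$$

Since $s_j\le s_k$ for all $j$, Taylor's formula gives
$$
\phi_k\big(x_m+(s_jt_j)_j\big)=P(t)+o(s_k^{2p})
$$
uniformly for bounded $t$. Here $P$ is a polynomial of degree at most $2p$, whose coefficient of $t_k^{2p}$ is at least $cs_k^{2p}$.

Let $\|P\|$ be the largest modulus of a coefficient of $P$. Along a subsequence, $P/\|P\|$ converges to a nonzero polynomial $P_\infty$. On the bad event we get $P_\infty(\zeta)=o_P(1)$. But a nonzero polynomial of a nondegenerate Gaussian vector is a.s. nonzero. So the probability of the bad event tends to zero, a contradiction. □

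**Lemma 5.5.** *If $a<\beta$, then for $k\in T$ the sequences $(Y_{m,k}/m^\beta)^{\pm1}$, $((1+N_{m,k})/m^\beta)^{\pm1}$ and $m^{\beta/2}x_{m,k}$ are tame.*

*Proof.* Fix $\eta$ from Lemma 5.4. Fix $n$, and put $\ell_m=1+\log(n/m)$. Consider the event on which the following three statements hold.

1. The almost sure estimates of Lemmas 5.1–5.3 hold with constant $C_0$ from time $C_0$ on, with their $o(1)$ terms below the fixed tolerances needed in this proof.
2. The supremum in (5.1), with $b=n^\beta$, is at most $C_0$.
3. For all powers of two $t\le n$ and $h\le t/(C_0\ell_t^2)$, the pair $(m,h)$ is bad for at most $t/4$ values $m\in[t,2t)$.

The indicators in statement 3, centered by their conditional means given $\mathcal F_m$, are orthogonal at distance at least $h$. By Lemma 5.4 and Chebyshev's inequality, statement 3 fails for a given $(t,h)$ with probability at most $128h/t$. These bounds sum to $O(1/C_0)$.

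So the event has probability arbitrarily close to one, uniformly in $n$, when $C_0$ is large. We work on this event. Constants below may depend on $C_0$, but not on $n$.

Let $\Lambda\ge1$ be the least number such that
$$
|\log(Y_{m,j}/m^\beta)|\le w_m:=\Lambda+\tfrac\beta2\log(n/m)\qquad(1\le m\le n,\ j\in T).
$$
We shall show that $\Lambda\le C$.

*Step 1: preliminary bounds.* For $l\le m$, we have $Y_{l,j}/Y_{m,j}\le\min\{1,e^{2w_m}(l/m)^{\beta/2}\}$. Summing with weights $1/l$ gives the first inequality below. With (5.2), it implies $|\log((1+N_{m,j})/n^\beta)|\le Cw_m$. So (5.1) gives the second inequality:
$$
1+N_{m,j}\le Cw_mY_{m,j},\qquad x_{m,j}^2\le\frac{Cw_m^2}{1+N_{m,j}} .\tag{5.9}
$$

*Step 2: the lower bound.* Fix $m^*\le n$. Put $w=w_{m^*}$ and $\underline N=\min_{j\in T}N_{m^*,j}$. We claim that
$$
1+\underline N\ge cw^{-C}(m^*)^\beta.\tag{5.10}
$$
This is trivial if $m^*$ is bounded or $w>(m^*)^{c_1/4}$, so assume otherwise.

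Put $t_r=2^{(d+2)r}t_0$, where $t_0$ is the largest power of two for which $t_{d+1}\le m^*$. Let $t$ be one of $t_0,\dots,t_d$. Let $h$ be the largest power of two not exceeding $t/(C_1w^3)$, where $C_1$ is a large constant.

On $[t-1,4t]$, the increasing sequences $\log Y_{m,j}$ and $\log\widetilde N_{m,j}$ grow by at most $Cw$. Hence
$$
\sum_{t\le m<2t}\log\frac{Y_{m+h,j}}{Y_{m,j}}\le Chw,\qquad \sum_{t\le m<2t}\frac{Y_{m,j}}{m\widetilde N_{m,j}}\le Cw .
$$
By Markov's inequality, at least $t/2$ values $m\in[t,2t)$ satisfy, for all $j\in T$,
$$
Y_{m+h,j}\le(1+\eta/4)Y_{m,j},\qquad Y_{m,j}\le CwN_{m,j}.\tag{5.11}
$$
For these $m$, (5.9) gives $L_j/N_{m,j}\le C/C_1$ and $L_jx_{m,j}^2\le C/C_1$. Lemma 5.3 gives $L_j\ge c\,t^{c_1/4}/C_1$. Thus $(m,h)$ is regular, provided that $C_1$, and then $m^*$, are large.

By statement 3, at least $t/4$ of these pairs are not bad. At least $t/(4d)$ of those have the same index $k(m)=k$. For them, (5.11), the maximality of $k$ and (5.9) give
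$$
\frac{Cw}{N_{m,k}}\ge\frac{Y_{m,k}}{N_{m,k}^2}=\max_{j\in T}\frac{Y_{m,j}}{N_{m,j}^2}\ge\frac c{w\underline N},\qquad\text{and so}\qquad s_k^2\ge\frac c{w^4\underline N}.
$$
Now use $\phi_k(x_{m+h})\ge\eta s_k^{2p}$ in (5.7), where Lemma 5.3 allows us to absorb the logarithmic term. We obtain the two bounds
$$
N_{t,k}\le Cw^2\underline N,\qquad N_{2^{d+2}t,k}\ge ct\,(w^4\underline N)^{-p}.
$$

Two of the $d+1$ choices of $t$ produce the same $k$. Apply the second bound to the earlier choice and the first bound to the later one. Since $N_{m,k}$ is nondecreasing in $m$, we get $cm^*(w^4\underline N)^{-p}\le Cw^2\underline N$. This proves (5.10).

*Step 3: the upper bound.* By (5.9) and (5.10),
$$
Y_{m,j}\ge cw_m^{-C}m^\beta,\qquad \|x_m\|^2\le Cw_m^Cm^{-\beta}.
$$
Choose $a'\in(a,\beta)$ and put $r'=(a'I-A)^{-1}\mathbf 1'$. Then $r'>0$ and $Ar'<a'r'$. Since $p\beta=1-\beta$, relations (5.5) and (5.6) give, for $C_0\le m\le n$,
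$$
\widetilde Y_{m+1,T}\,r'\le(1+a'/m)\widetilde Y_{m,T}\,r'+Cw_m^Cm^{\beta-1}.
$$
Iterating, and using $w_l\le w_m(1+\log(m/l))$, we obtain $Y_{m,j}\le Cw_m^Cm^\beta$.

We have shown that
$$
|\log(Y_{m,j}/m^\beta)|\le C\log(2w_m)\le C+w_m/2.
$$
The minimality of $\Lambda$ gives $\Lambda\le C+\Lambda/2$. Thus $w_m\le C\ell_m$, and all the sequences in the lemma are bounded by $C\ell_m^C$ for $m\le n$. □

**Lemma 5.6.** *Let $a<\beta$. Suppose that $y_*=G(x_0)(\beta I-A)^{-1}$ is strictly positive for some $x_0$. Then (3.2) has at most one admissible solution in law. Such a solution is self-similar. The support of its law at time $1$ contains $(x_1,ry_*,ry_*/\beta)$ for every $x_1\in\mathbb R^T$ and $r>0$.*

*Proof.* Put $\bar x(s)=e^{\beta s/2}x(e^s)$ and $\bar u(s)=(\bar y(s),\bar z(s))=e^{-\beta s}(y(e^s),z(e^s))$. For a Brownian motion $\bar B$,
$$
d\bar x_k=\Big(\frac\beta2-\frac{\bar y_k}{\bar z_k}\Big)\bar x_k\,ds+\frac{\sigma_k\sqrt{\bar y_k}}{\bar z_k}\,d\bar B_k,\qquad d\bar u=\big(\bar uL+(G(\bar x),0)\big)ds,
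$$
where
$$
L=\begin{pmatrix}A-\beta I&I\\0&-\beta I\end{pmatrix}.
$$
All eigenvalues of $L$ have negative real part.

Let $E$ be the smallest $L$-invariant subspace containing all the vectors $(G(x),0)$. Modulo $E$, we have $\bar u(s)=\bar u(s_0)e^{L(s-s_0)}$. Letting $s_0\to-\infty$ and using tightness shows that $\bar u(s)\in E$ a.s. So an admissible solution is a diffusion with smooth coefficients on
$$
O=\mathbb R^d\times\big(E\cap(0,\infty)^{2d}\big).
$$
Let $P_s$ be the transition kernel of this diffusion, killed at explosion.

The parabolic Hörmander condition holds on $O$. Indeed, the diffusion fields give every $\partial/\partial x_k$. Bracketing the drift $2p$ times with these gives, modulo the $x$ directions, the constant fields $(\partial^\alpha G,0)$ with $|\alpha|=2p$. These span the same space as the values $(G(x),0)$. Each further bracket with the drift multiplies a constant field by $\pm L$, again modulo the $x$ directions. Thus all of $E$ is generated. Under this condition, $P_s$ has a density that is smooth in its two space variables jointly [7].

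We also use the support theorem [14]: the diffusion follows any smooth controlled trajectory in $O$ arbitrarily closely with positive probability. Every smooth path of $\bar x$ is controlled, and $\bar u$ stays positive along it.

Move $\bar x$ to $r^{1/(2p)}x_0$ and hold it there. Then $\bar u$ tends to $r(y_*,y_*/\beta)$, uniformly over initial points in a compact set $\mathcal K\subset O$. Afterwards move $\bar x$ quickly to $x_1$. Hence, for every neighborhood $\mathcal U$ of $(x_1,ry_*,ry_*/\beta)$, there is an $s$ such that $P_s(\cdot,\mathcal U)>0$ on $\mathcal K$. This function is lower semicontinuous, so
$$
\inf_{\zeta\in\mathcal K}P_s(\zeta,\mathcal U)>0.\tag{5.12}
$$
By continuity of the density, the transition laws from a sufficiently small $\mathcal U$, at a suitable time, dominate a common nonzero measure. Together with (5.12), this gives for each compact $\mathcal K$ a time $\tau$, a number $\delta>0$ and a probability $\nu$ such that
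$$
P_\tau(\zeta,\cdot)\ge\delta\nu\qquad(\zeta\in\mathcal K).
$$

Let $\mu_s,\mu_s'$ be the marginals of two admissible solutions. Let $\vartheta(s)$ be the total mass of $(\mu_s-\mu_s')^+$, which is nonincreasing in $s$. Suppose that $\vartheta(s_0)>0$. Choose $\mathcal K$ so that all the marginals give its complement mass at most $\vartheta(s_0)/2$.

For $s\le s_0$, both parts of the Jordan decomposition of $\mu_s-\mu'_s$ give $\mathcal K$ mass at least $\vartheta(s_0)/2$. Therefore
$$
\vartheta(s+\tau)\le\vartheta(s)-\delta\vartheta(s_0)/2 .
$$
Iterating backward contradicts $\vartheta\le1$. So the marginals agree, and the Markov property gives uniqueness in law.

Time shifts in $s$ preserve admissibility, so $(\bar x,\bar u)$ is stationary. The assertion about the support follows from (5.12). □

**Proof of Theorem 3.1.** By Assumption 3.3, each coordinate of $G(x)(\beta I-A)^{-1}$ is a nonzero nonnegative polynomial. So Lemma 5.6 applies.

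Let $(x^n,y^n,z^n)$ be the rescaled process in the theorem, and put $\chi^n(t)=n^{-\beta/2}Q_{[nt],T}$. By Lemma 5.5, on compact subsets of $(0,\infty)$ the processes $x^n$, $(y_k^n)^{\pm1}$ and $(z_k^n)^{\pm1}$ are bounded in probability. Lemmas 5.1 and 5.2 and (3.1) then give, locally uniformly in $s,t>0$,
$$
y^n(t)-y^n(s)=\int_s^t\Big(\frac{y^n(r)A}r+G(x^n(r))\Big)dr+o_P(1),
$$
$$
z^n(t)-z^n(s)=\int_s^t\frac{y^n(r)}r\,dr+o_P(1).
$$
Also $\chi_k^n=n^{-\beta/2}S_k(n^\beta z_k^n)$ and $x_k^n=\chi_k^n/z_k^n+o_P(1)$. By Donsker's theorem, all these processes are tight, with continuous limit points.

Put $W^n(t)=n^{-1/2}(M^\circ,M,Q)_{[nt]}$. Assumption 3.2 and Lemma 5.1 give convergence of the conditional covariances, as well as the conditional Lindeberg condition. Thus $W^n\Rightarrow W$.

The martingale $\chi^n$ also satisfies the conditional Lindeberg condition. Its bracket is $\operatorname{diag}(\sigma_k^2z_k^n)+o_P(1)$. The increment of $Q_k$ vanishes unless $k$ is drawn, so the mixed bracket of $W^n$ and $\chi^n$ is $O_P(n^{\beta-(1+\beta)/2})=o_P(1)$.

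After truncation of the jumps and stopping, these martingale relations pass to any joint limit point [8, Chapter IX]. In the joint filtration, $\chi_k=z_kx_k$ is a continuous local martingale with bracket $\sigma_k^2z_k$, orthogonal to $W$ and to the other $\chi_j$. By Lévy's characterization, (3.2) holds, and $(B,W)$ is a Brownian motion with $B$ independent of $W$.

The limit is admissible by Lemma 5.5. Lemma 5.6 identifies its law and gives the remaining assertions.

For later use, the solution on $[\epsilon,\infty)$ is determined by its value at $\epsilon$ and the subsequent increments of $B$. It is therefore independent of the increments of $W$ after $\epsilon$. Letting $\epsilon\to0$, we see that $(x^n,W^n)\Rightarrow(x,W)$ with $x$ and $W$ independent. □

**Proof of Theorem 3.2.** Since $H(\cdot)$ is $C^1$,
$$
f(e_m)=\sum_{k\in R}e_{m,k}\,\partial_kf(0)+o(\|e_{m,R}\|)+f(x_m),\qquad f(x_m)=\Phi(x_m)+o(\|x_m\|^q).
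$$
The sequences $m^{-1/2}M_m$ and $\sqrt m\,e_{m,R}$ are tame, by Doob's inequality on dyadic ranges after localization. For $k\in R$, we have $e_{m,k}=(1+o(1))(Q_{m,k}+1-\theta_k)/(v_km)$.

Hence the part of $J_{[nt]}$ that does not involve $f(x_m)$, divided by $\sqrt n$, converges to $J^0$. Since $q\beta/2<1$, Lemma 5.5 and Theorem 3.1 give, jointly with $W^n$,
$$
n^{q\beta/2-1}\sum_{m<nt}f(x_m)\Rightarrow J^1(t).
$$
Thus $m^{-\kappa}J_m$ is tame, and $n^{-\kappa}J_{[nt]}\Rightarrow J$. In cases (i), (ii) and (iii), $J$ equals $J^0$, $J^0+J^1$ and $J^1$, respectively.

Taking $\lambda'<\kappa$ in (5.4) shows that $m^{-\kappa}Z_m$ is tame. By (5.3), the processes $n^{-\kappa}Z_{[nt]}$ are tight, and every limit point solves
$$
U(t)=J(t)+\int_0^tU(s)\overline H\,\frac{ds}s,\qquad U(t)=O(t^{\kappa-\epsilon})\ \text{ as }t\to0,\ \text{for all }\epsilon>0.\tag{5.13}
$$
Because $\lambda<\kappa$, the only solution is $U[J]$. The second identity in (5.3) now gives the limit for $N$.

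In the two further cases of the theorem, $f(x_m)$ is absent or eventually zero. The same argument then applies, using only Lemma 5.1.

In case (iii), suppose that $U(1)=0$ a.s. Self-similarity gives $U\equiv0$, and hence $\Phi(x(1))=0$ a.s. This contradicts the full support of $x(1)$. Similarly, if $V[J^1](1)=0$ a.s., then $U(t)$ is always a multiple of $v$. Then $U\overline H=0$ and $J^1=U$, so all values of $\Phi$ are multiples of $v$.

In case (ii), suppose that $U$ is Gaussian. By (5.13), so is $J^0+J^1$. By independence, $J^1$ is Gaussian, and so is its derivative $\Phi(x(\cdot))$. Let $\varphi$ be a nonzero coordinate of $\Phi$. Itô's formula shows that, as $h\downarrow0$,
$$
\frac{\varphi(x(1+h))-\varphi(x(1))}{\sqrt h}\Rightarrow\sqrt\Gamma\,\zeta,\qquad \Gamma=\sum_{k\in T}\big(\partial_k\varphi(x(1))\big)^2\,\frac{\sigma_k^2y_k(1)}{z_k(1)^2},
$$
where $\zeta$ is standard normal and independent of $\Gamma$.

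This limit must be Gaussian, which forces $\Gamma$ to be constant. But at the support points in Lemma 5.6, with $\nabla\varphi(x_1)\ne0$, the value of $\Gamma$ is a positive multiple of $1/r$. This is a contradiction. □

**Proof of Corollary 3.1.** If $T=\emptyset$, use the last part of Theorem 3.2. Otherwise Theorem 3.1 applies with $p=1$. For $k\in T$, the $k$th coordinate of $\sqrt n(N_n/n-v)$ converges to $z_k(1)$. This variable is positive and nonconstant, so it is not normal.

Finally, differentiating the eigenvector equation gives $(\partial_kv)(I-H)=\partial_kf(0)-(\partial_k\gamma)v$. If $\partial_kf(0)$ is a multiple of $v$, multiplying by $u'$ shows that the right side is zero. Since $(\partial_kv)\mathbf 1'=0$, this forces $\partial_kv=0$. So $\partial_kv\ne0$ implies that $q=1$ and that $\Phi$ is not always a multiple of $v$. Now apply Theorem 3.2(iii). □

**Proof of Theorem 3.3.** The cases $q=\infty$ and $a<\beta$ are covered by Theorem 3.2. So let $a\ge\beta$. We omit the index $k$ from $Y$, $N$, $\pi$, $S$, $\sigma$ and $\theta$.

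By (5.3), convergence of $n^{-1/2}\Delta_n$ to a continuous process implies
$$
\max_{n\le l\le2n}\Big\|\sum_{m=n}^lf(x_m)\Big\|=O_P(\sqrt n).\tag{5.14}
$$

*The case $a=\beta=0$, $q<\infty$.* Here $g=0$. So (5.5) and (5.6) give $Y_m+N_m\le m^{o(1)}$ a.s. Also $\pi_m\ge Y_0/(2m)$ eventually.

With probability bounded away from zero, the treatment is therefore drawn in $(n,3n/2]$. Since $\sigma>0$, with conditional probability bounded away from zero the first such draw makes $|S(N)+1-\theta|\ge c$. With probability tending to one, the treatment is not drawn again in the next $n^{3/4}$ steps. The sum of $f(x_m)$ over these steps has norm at least $n^{3/4-o(1)}$. Hence (5.14) fails.

*Growth when $a>0$.* Lemma 5.2 gives $Y_m\ge m^{a-o(1)}$, so $e_m=O(m^{-c})$. Then (5.4) gives $Z_m=O(m^{1-c})$, and (5.5) sharpens to
$$
\widetilde Y_{m+1}=\big(1+a/m+O(m^{-1-c})\big)\widetilde Y_m+(1+o(1))f_k(e_m).
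$$
Divide by the product of the first factors. This yields an eventually nondecreasing sequence $\omega_m\sim Y_m/m^a$ with
$$
\omega_{m+1}-\omega_m=(1+o(1))m^{-a}f_k(e_m).
$$
In particular, $N_m\ge cm^a$. By (5.6) and the law of the iterated logarithm,
$$
f_k(e_m)\le C(\log\log m)^pm^{-ap}+Cm^{-1}\log m,
$$
where the first term is absent if $p=\infty$. If $a>\beta$, the increments of $\omega_m$ are summable. So $N_n/n^a$ has a positive finite limit.

Now let $a=\beta$. Then $\omega_{m+1}-\omega_m=O((\log\log m)^p/m)$, and so $\log N_m\sim a\log m$. By (5.6), $f_k(e_m)=(1+o(1))c_gx_m^{2p}+O(m^{-1}\log^2m)$. Since $\pi_m\sim\omega_mm^{a-1}$, up to summable terms we have
$$
\omega_{m+1}^{p+1}-\omega_m^{p+1}=(1+o(1))(p+1)c_g\,(Y_m/N_m)^{p-1}\,\pi_mN_m^{p-1}x_m^{2p}.\tag{5.15}
$$

We use the almost sure central limit theorem in the following form [3]. For a centered random walk with finite variance, and a continuous $\psi$ of polynomial growth,
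$$
\frac1{\log n}\sum_{j\le n}\frac{\psi(S(j)/\sqrt j)}j\to\mathsf E\psi(N(0,\sigma^2))\quad\text{a.s.}
$$
Together with Lévy's lemma, it gives
$$
\sum_{m\le n}\pi_mN_m^{p-1}x_m^{2p}\sim\sum_{j\le N_n}\frac1j\Big(\frac{S(j)}{\sqrt j}+o(1)\Big)^{2p}\sim\mu a\log n .
$$

The monotonicity of $\omega_m$ implies $\liminf Y_m/N_m\ge a$. So (5.15) gives $\omega_n^{p+1}\ge c\log n$. Consequently $m(\omega_{m+1}-\omega_m)/\omega_m\to0$, and $\omega_m$ is slowly varying. Hence $Y_m/N_m\to a$. Using (5.15) again, we find $\omega_n^{p+1}\sim c_ga^{p-1}\mu\log n$. This is the stated formula for $N_n$.

*The criterion when $a>0$ and $q<\infty$.* Let $b_n=n^a$ if $a>\beta$, and $b_n=(n\log n)^a$ if $a=\beta$. We have shown that $N_{[nt]}/b_n\to\omega t^a$ a.s., for some $\omega\in(0,\infty)$.

If $qa>1$, or if $qa=q\beta=1$, the law of the iterated logarithm gives $\sum_{m\le n}|x_m|^q=o(\sqrt n)$ a.s. The proof of Theorem 3.2 then gives the limit $\mathcal G$.

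Otherwise, apply the stable martingale central limit theorem [5, 8] to the pair $(W^n(t),b_n^{-1/2}Q_{[nt],k})$. Its mixed bracket tends to zero, as before. We obtain
$$
\big(W^n(t),\sqrt{b_n}\,x_{[nt]}\big)\Rightarrow(W(t),x(t)),\qquad x(t)=\frac{\sigma B(\omega t^a)}{\omega t^a},
$$
with $W$, $B$ and $\omega$ independent.

If $qa<1$, the sums in (5.14) have a nonzero limit on the scale $nb_n^{-q/2}$. This scale is much larger than $\sqrt n$, so (5.14) fails.

If $qa=1$ and $a>\beta$, then $m^{a/2}x_m$ is tame by (5.1). The proof of Theorem 3.2(ii) applies with the present $x$. The variable $\Gamma$ is now a positive multiple of $x(1)^{2q-2}/\omega$, which is nonconstant because $q=1/a>2$. So the limit is not Gaussian. □

**Proof of Theorem 3.4.** Here $|Y_n|=n+4$ and $Y_{n,4}=1$, so $N_{n,4}\sim\log n$. Also
$$
\widetilde Y_{m+1,3}=\widetilde Y_{m,3}+\hat\theta_{m,4}Y_{m,3}/(m+4).
$$
Lemma 5.2 gives $Y_{m,3}\ge m^{\theta_4-o(1)}$, and hence $Y_{m,3}/\widetilde Y_{m,3}=1+O(m^{-c})$. Therefore $\log Y_{n,3}-\sum_{m=1}^{n-1}\hat\theta_{m,4}/m$ converges a.s. It follows that $N_{n,3}\sim Y_{n,3}/\theta_4$ is regularly varying with index $\theta_4$.

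Substitute $m=n^s$ in the sum and apply Donsker's theorem, using (5.1) for small $s$. This gives
$$
\frac{\log N_{n,3}-\theta_4\log n}{\sqrt{\log n}}\Rightarrow\sigma_4\int_0^1\frac{B(s)}s\,ds,\tag{5.16}
$$
and the limit has law $N(0,2\sigma_4^2)$.

Next, $Y_{n,1}=\sum_{m<n}\hat\theta_{m,3}+O(1+N_{n,3})$. Since $\theta_4<1/2$, we obtain
$$
N_{n,1}-n\theta_3=\sum_{m=1}^{n-1}e_{m,3}\log(n/m)+O_P(\sqrt n).
$$
The draws of treatments 3 and 4, together with the responses on treatment 4, evolve autonomously. They are independent of the responses on treatment 3.

Condition on this autonomous process and apply Donsker's theorem to $S_3$. Small times are controlled by regular variation and the bound $C(1+N_{m,3})^{-1/2}$ on the conditional mean of $|e_{m,3}|$. We get
$$
\frac{\sqrt{N_{n,3}}}n\,(N_{n,1}-n\theta_3)\Rightarrow\sigma_3\int_0^1\frac{B(t^{\theta_4})}{t^{\theta_4}}\log\frac1t\,dt,
$$
which is a nondegenerate normal variable. Thus
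$$
\log|N_{n,1}-n\theta_3|=\log n-\tfrac12\log N_{n,3}+O_P(1),
$$
and (5.16) proves the first assertion.

Finally, let $N'_{n,1}$ be an independent copy of $N_{n,1}$. By the first assertion, the logarithm of the ratio of $|N_{n,1}-n\theta_3|$ to $|N'_{n,1}-n\theta_3|$ tends to infinity in absolute value, in probability. Hence
$$
\frac{\log|N_{n,1}-N_{n,1}'|-(1-\theta_4/2)\log n}{\sqrt{\log n}}
$$
converges in law to the maximum of two independent normal variables, which has no atoms.

So for any constants $c_n$ and any $C>1$, the probability that $|N_{n,1}-N'_{n,1}|/c_n\in[1/C,C]$ tends to zero. Any limit law of $(N_{n,1}-d_n)/c_n$ must therefore be a point mass. □

## References

[1] Athreya, K. B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* **39** 1801–1817.

[2] Bai, Z. D. and Hu, F. (2005). Asymptotics in randomized urn models. *Ann. Appl. Probab.* **15** 914–940.

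[3] Berkes, I., Csáki, E. and Horváth, L. (1998). Almost sure central limit theorems under minimal conditions. *Statist. Probab. Lett.* **37** 67–76.

[4] Fan, L. and Glynn, P. W. (2021). Diffusion approximations for Thompson sampling in the small gap regime. arXiv:2105.09232.

[5] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

[6] Han, Q. (2026). Thompson sampling: Precise arm-pull dynamics and adaptive inference. arXiv:2601.21131.

[7] Ichihara, K. and Kunita, H. (1974). A classification of the second order degenerate elliptic operators and its probabilistic characterization. *Z. Wahrsch. Verw. Gebiete* **30** 235–254.

[8] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

[9] Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* **110** 177–245.

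[10] Kuang, X. and Wager, S. (2021). Weak signal asymptotics for sequentially randomized experiments. arXiv:2101.09855.

[11] Laruelle, S. and Pagès, G. (2013). Randomized urn models revisited using stochastic approximation. *Ann. Appl. Probab.* **23** 1409–1436.

[12] May, C. and Flournoy, N. (2009). Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn. *Ann. Statist.* **37** 1058–1078.

[13] Melfi, V. F. and Page, C. (2000). Estimation after adaptive allocation. *J. Statist. Plann. Inference* **87** 353–363.

[14] Stroock, D. W. and Varadhan, S. R. S. (1972). On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **3** 333–359.

[15] Yagouti, R., Degenne, R. and Kaufmann, E. (2026). On response-adaptive targeting strategies for multi-treatment experiments. arXiv:2606.17777.

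[16] Zhang, L.-X. (2012). The Gaussian approximation for generalized Friedman's urn model with heterogeneous and unbalanced updating. *Sci. China Math.* **55** 2379–2404.

[17] Zhang, L.-X. (2016). Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. *Ann. Appl. Probab.* **26** 3630–3658.

[18] Zhang, L.-X. (2022). Convergence of randomized urn models with irreducible and reducible replacement policy. arXiv:2204.04810.

[19] Zhang, L.-X., Hu, F. and Cheung, S. H. (2006). Asymptotic theorems of sequential estimation-adjusted urn models. *Ann. Appl. Probab.* **16** 340–369.
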